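\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sW}{\mathsf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}

\title[Edge fluctuations in the whole plane]{Gaussian fluctuations for the edge-triangle model in the whole parameter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

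\begin{abstract}
We study the number of edges $S_n$ in the edge-triangle exponential random graph on $n$ vertices. Bianchi, Collet and Magnanini obtained limit theorems for $S_n$ when the triangle parameter satisfies $\alpha>-2$. We remove this restriction. Outside a locally finite union of points and analytic arcs in the whole parameter plane, the edge density converges at speed $n^{-1}$, up to logarithmic factors. Moreover, $S_n$ has Gaussian tails, with the variance predicted by the free energy, at all scales between $n(\log n)^C$ and $n^2$. Neither uniqueness nor nondegeneracy of the optimal graphon is assumed. Off the same set, we prove the central limit theorem wherever the optimal graphon is unique and its block sizes are locally constant.

\par\smallskip\noindent
{\it MSC 2020:} 60F05, 60F10, 05C80, 32B20.
\par\noindent
{\it Keywords:} exponential random graphs, symmetry breaking, central limit theorem, moderate deviations, subanalytic sets.
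\end{abstract}

\maketitle

\section{Introduction}

The edge-triangle model weights a graph on $n$ vertices according to its numbers of triangles and edges, with real parameters $\alpha$ and $h$. Chatterjee and Diaconis \cite{CD} expressed its limiting free energy as a maximum over graphons. For $\alpha>-2$ the maximizers are constant, and the only phase transition is along the curve found by Radin and Yin \cite{RY}. For very negative $\alpha$ the symmetry is broken and the maximizers are no longer constant \cite{CD}.

Bianchi, Collet and Magnanini \cite{BCM} studied the number of edges $S_n$ for $\alpha>-2$. Off the closed transition curve they obtained a law of large numbers and a central limit theorem. In part of this region they also gave the speed of convergence $n^{-1+\varepsilon}$.

Much has been added since. Rates in the central limit theorem are due to Fang, Liu, Shao and Zhao \cite{FLSZ} and to Winstein \cite{Wi}. Mukherjee and Winstein \cite{MW} treated the individual phases on the transition curve. Liu, Liu and Lu \cite{LLL} proved optimal Berry--Esseen bounds and Cram\'er-type moderate deviations in the subcritical attractive region and for $|\alpha|<2$. Liu, Shao, Shi and Xu \cite{LSSX} determined the behavior at the critical point, disproving a conjecture of \cite{BCM}; see also \cite{MZ}. For the edge-triangle model, all these results stay within $\alpha>-2$, where the maximizer and the Hessian at the maximizer are explicit.

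Here we allow every $(\alpha,h)\in\R^2$. Outside a locally finite union of points and arcs, we prove the law of large numbers with speed $n^{-1}$ up to logarithms (Theorem \ref{thm:speed}) and Gaussian tail asymptotics (Theorem \ref{thm:tails}), with no further hypothesis. We then prove the central limit theorem wherever the maximizer is unique and its block sizes do not move with the parameters (Theorem \ref{thm:clt}). We do not determine the limit law at scale $n$ at the remaining parameters; see Subsection \ref{sec:open}.

The main difficulty is that the maximizers are not known in general. In particular, they might be degenerate on an open set of parameters, since two parameters are too few for a transversality argument. Free energy estimates do not suffice either: knowing the logarithm of the partition function to within $O(n)$ would give, by convexity, only the speed $n^{-1/2}$.

We proceed in two ways. For Theorems \ref{thm:speed} and \ref{thm:tails}, we show that the random graph satisfies the first order optimality conditions, in a weak form, up to an error of about $n^{-1}$. We then show that, at generic parameters, this error controls the edge density linearly, however degenerate the maximizer is. For Theorem \ref{thm:clt}, we deduce the nondegeneracy that we need from a transcendence theorem of Ax \cite{Ax}.

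Section 2 introduces the model and the results we quote, and Section 3 states the theorems. Section 4 shows that maximizers have boundedly many blocks. Section 5 contains the probabilistic estimates and Section 6 the geometric one. They are combined in Section 7. Section 8 is devoted to the central limit theorem.

\section{Model and background}

\subsection{Edge-triangle model}
For a simple graph on $[n]$, let $A$ be its adjacency matrix, $S_n$ its number of edges and $T_n$ its number of triangles. Given $\theta=(\alpha,h)\in\R^2$, set
\[
\P_{n;\theta}(A)=\frac1{Z_{n;\theta}}\exp\Big(\frac\alpha nT_n+hS_n\Big),
\qquad m_n(\theta)=\frac{2\,\E_{n;\theta}S_n}{n^2}.
\]
We usually drop the subscripts. We write
\[
I(u)=u\log u+(1-u)\log(1-u),\qquad \ell(z)=\log(1+e^z),\qquad \sigma=\ell'.
\]
For $z$ bounded and $u$ bounded away from $0$ and $1$,
\begin{equation}\label{legendre}
\ell(z)=uz-I(u)+O\big((u-\sigma(z))^2\big).
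\end{equation}

\subsection{Free energy}
A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, considered up to relabeling. Let $e(W)$ and $t(W)$ be its edge and triangle homomorphism densities, and put
\[
\cF_\theta(W)=\frac\alpha3\,t(W)+h\,e(W)-\iint I(W).
\]

\begin{theorem}[\cite{CD}, Thms.~3.1, 3.2, 4.1 and 6.1]\label{thm:CD}
The limit $f_\theta=\lim n^{-2}\log Z_{n;\theta}$ exists and equals $\frac12\max\cF_\theta$. For every $\delta>0$, the random graph is within cut distance $\delta$ of a maximizer, except with probability $O(e^{-cn^2})$ for some $c>0$. Every maximizer satisfies
\begin{equation}\label{EL}
W(x,y)=\sigma\Big(h+\alpha\int W(x,z)W(y,z)\,dz\Big)\quad\text{a.e.}
\end{equation}
If $\alpha\ge0$, every maximizer is constant.
\end{theorem}

A \emph{step graphon} is a graphon with finitely many distinct rows. Its \emph{blocks} are the classes of equal rows that have positive measure.

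\subsection{Three tools}
Our statements are local in $\theta$, so in the proofs we fix a compact rectangle $Q$ of parameters. Constants $c,C>0$ may depend on $Q$ and change from line to line.

\emph{Definable} means globally subanalytic. We use the following standard facts \cite{DM}. Definable sets are closed under first order definitions, and they admit definable choice functions. A definable function on a plane region is analytic off a definable set with empty interior. Such a set, and its closure, is a finite union of points and analytic arcs. A property holds at \emph{generic} $\theta$ if it holds off a closed set of this kind.

\begin{theorem}[Puiseux with parameters \cite{Pa,LR}]\label{thm:puiseux}
Let $O\subset Q$ be open and let $\varphi:O\times(0,1)\to\R$ be bounded and definable. Near a generic point of $O$, and for small $\tau$, either $\varphi\equiv0$ or $\varphi(\theta,\tau)=\tau^a\chi(\theta,\tau^{1/b})$. Here $a\ge0$ is rational, $b\in\mathbb N$, and $\chi$ is analytic and nonzero up to and including $\tau=0$.
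\end{theorem}

In particular, in such a neighborhood,
\begin{equation}\label{puiseux}
|\partial_h\varphi|+|\tau\partial_\tau\varphi|\le C|\varphi|,
\qquad\text{and}\qquad
|\varphi|\le C|\tau\partial_\tau\varphi|\ \text{ if }\lim_{\tau\to0}\varphi=0 .
\end{equation}

\begin{theorem}[\cite{FS}, Thm.~1.1]\label{thm:FS}
Assign to each point of a metric space a nonempty compact convex subset of $\R^D$. Suppose that on every set of at most $2^{D+1}$ points this assignment has a $K$-Lipschitz selection. Then it has a $\gamma K$-Lipschitz selection on the whole space, where $\gamma$ depends only on $D$.
\end{theorem}

\begin{theorem}[\cite{Ax}, Thm.~3]\label{thm:Ax}
Let $r=(r_1,\dots,r_s)$ be analytic functions on a connected open set, whose classes modulo constants span a $\mathbb Q$-vector space of dimension $d$. Then the transcendence degree of $\C(r,e^{r})$ over $\C$ is at least $d$ plus the generic rank of the Jacobian of $r$.
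\end{theorem}

Note that the smaller field $\C(e^r)=\C(e^{r_1},\dots,e^{r_s})$ has transcendence degree at most $d$.

\section{Main results}

Where $f$ is analytic, set
\[
u^*(\theta)=2\,\partial_hf_\theta,\qquad v(\theta)=\partial_hu^*(\theta),\qquad
V_n=\sqrt2\,\frac{S_n-\frac{n^2}2m_n(\theta)}n .
\]
For $\alpha>-2$ these are the quantities considered in \cite{BCM}.

\begin{theorem}[SLLN and speed of convergence]\label{thm:speed}
There is a closed set $\cM\subset\R^2$, a locally finite union of points and analytic arcs, such that $f$ is analytic and $v>0$ on $\R^2\setminus\cM$, and the following holds. For every compact $\mathcal C\subset\R^2\setminus\cM$ and every $j\ge1$ there are $c,C>0$ such that, for $\theta\in\mathcal C$ and $n\ge C$,
\[
\P_{n;\theta}\Big(\Big|\frac{2S_n}{n^2}-u^*\Big|>\frac{(\log n)^C}n\Big)\le e^{-(\log n)^j},
\qquad
\frac cn\le\E_{n;\theta}\Big|\frac{2S_n}{n^2}-u^*\Big|\le\frac{(\log n)^C}n .
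\]
In particular, $2S_n/n^2\to u^*$ almost surely, under any coupling.
\end{theorem}

An exceptional set is unavoidable. For instance, at the critical point the speed is $n^{-1/3}$ \cite{LSSX}. The same set $\cM$ is used in the next two theorems.

\begin{theorem}[Gaussian tails]\label{thm:tails}
For every compact $\mathcal C\subset\R^2\setminus\cM$ there are $c,C>0$ such that, for $\theta\in\mathcal C$, $n\ge C$ and $(\log n)^C\le x\le cn$,
\[
\Big|\log\P_{n;\theta}(\pm V_n\ge x)+\frac{x^2}{2v(\theta)}\Big|\le x(\log n)^C+\frac{Cx^3}n .
\]
Hence $\log\P_{n;\theta}(\pm V_n\ge x)\sim-x^2/(2v)$ whenever $(\log n)^C\ll x\ll n$.
\end{theorem}

Every maximizer is a step graphon (Proposition \ref{prop:blocks}), so the following definition makes sense.

\begin{definition}
A point with $\alpha<0$ is \textbf{rigid} if, in a neighborhood of it, the maximizer is unique and its block sizes do not depend on $\theta$.
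\end{definition}

\begin{theorem}[CLT for $S_n$]\label{thm:clt}
At every rigid point $\theta\notin\cM$,
\[
V_n\xrightarrow{\ \mathrm d\ }\mathcal N(0,v(\theta))\qquad\text{as }n\to\infty,
\]
and the moment generating functions converge on $\R$.
\end{theorem}

No assumption is made on the number of blocks or on second derivatives of $\cF_\theta$. To give two examples, let
\[
J(x)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)},\qquad
\alpha_*=-24\min_{0<x\le1}\frac{J(x)}{x^3}\approx-16.13 .
\]

\begin{corollary}\label{cor:examples}
The central limit theorem holds for all $\alpha_*<\alpha<0$ and all $h\in\R$. It also holds, off $\cM$, in an open neighborhood of the half-line $\{\alpha<\alpha_*,\ 4h=-\alpha\}$, where the maximizer has two blocks.
\end{corollary}

We construct $\cM$ by collecting the non-generic points in each rectangle of a locally finite cover of the plane.

\section{Block structure and analyticity of the free energy}

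Optimal graphons have long been expected to be step functions \cite{KRRS}, and an approximate version was proved in \cite{EG}. We need a locally uniform bound on the number of blocks. It follows from reweighting the vertices, as in Zykov's symmetrization.

\begin{proposition}\label{prop:blocks}
Every maximizer is a step graphon with at most $1+|\alpha|$ blocks.
\end{proposition}

\begin{proof}
We may assume $\alpha<0$. Let $\mu$ be the law in $L^2[0,1]$ of a random row of the maximizer, and let $S$ be its support. By \eqref{EL}, the maximizer is represented on $(S,\mu)$ by the continuous kernel $w(\phi,\psi)=\sigma(h+\alpha\ip\phi\psi)$, and
\[
\ip\phi\psi=\int w(\phi,\cdot)\,w(\psi,\cdot)\,d\mu\qquad\text{for all }\phi,\psi\in S.
\]
Put $U=1-w$. Replace $\mu$ by $(1+\varepsilon\eta)\mu$, where $\eta$ is bounded and has mean zero. The coefficient of $\varepsilon^2$ in $\cF_\theta$ is
\[
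\iint\eta(\phi)\eta(\psi)\big[\alpha w\ip\phi\psi+hw-I(w)\big]\,d\mu\,d\mu
=-\iint\eta(\phi)\eta(\psi)\log U\,d\mu\,d\mu .
\]
It is nonpositive, so $\log U$ is conditionally positive semidefinite. By Schoenberg's representation, $U(\phi,\psi)=a_\phi a_\psi e^{\ip{b_\phi}{b_\psi}}$, with numbers $a_\phi>0$ and vectors $b_\phi$ in a Hilbert space. Thus $U$ and its entrywise powers are positive semidefinite. Moreover,
\[
|\alpha|\ip\phi\psi=h+\log U(\phi,\psi)+\sum_{j\ge1}\frac{U(\phi,\psi)^j}j .
\]
Test this identity against a function $\eta$ of mean zero, and regard $U$ as an operator on $L^2(\mu)$. Since $w\eta=-U\eta$, we obtain
\[
|\alpha|\,\|U\eta\|^2\ge\ip\eta{U\eta}.
\]
Any two-dimensional space contains a nonzero function of mean zero. Hence $U$ has at most one eigenvalue in $(0,1/|\alpha|)$, counted with multiplicity. Its trace is at most $1$, so its rank is at most $1+|\alpha|$.

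Suppose that $b_\phi=b_\psi$, and say $a_\phi\ge a_\psi$. Then $w(\phi,\cdot)\le w(\psi,\cdot)$, so $\ip\phi\cdot\le\ip\psi\cdot$ on $S$. As $\alpha<0$, this gives $w(\phi,\cdot)\ge w(\psi,\cdot)$, and therefore $\phi=\psi$. The kernel $e^{\ip b{b'}}$ is strictly positive definite on distinct vectors. So the rank of $U$ is at least the cardinality of $S$.
\end{proof}

By \eqref{EL}, the values of a maximizer stay away from $0$ and $1$, uniformly on $Q$. Hence $2f$ is the maximum of an analytic function over a compact polytope. In particular, $f$ is definable on $Q$ and analytic at generic points.

It also follows that the set $\mathcal K$ of pairs $(\theta_0,W_0)$, with $\theta_0\in Q$ and $W_0$ a maximizer at $\theta_0$, is compact. We have $\P_{n;\theta}\le e^{Cn^2|\theta-\theta_0|}\,\P_{n;\theta_0}$. Theorem \ref{thm:CD} and a finite covering of $Q$ therefore give, for each $\delta>0$ and large $n$,
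\begin{equation}\label{nearK}
\sup_{\theta\in Q}\P_{n;\theta}\big(\operatorname{dist}((\theta,A),\mathcal K)>\delta\big)\le e^{-c(\delta)n^2}.
\end{equation}

The next lemma concerns the equation satisfied by a single row. Scalar functions act entrywise on vectors and matrices.

\begin{lemma}\label{lem:isolated}
For every $k\times k$ matrix $\mathsf N$, the complex zeros of $\zeta\mapsto\zeta-\mathsf N\,\sigma(h+\alpha\zeta)$ are isolated.
\end{lemma}

\begin{proof}
This is clear for $\alpha=0$. Otherwise, a non-isolated zero lies on a nonconstant holomorphic arc of zeros. On this arc, the components of $r=h+\alpha\zeta$ belong to $\C(e^r)$. So $\C(r,e^r)$ has transcendence degree at most $d$, whereas Theorem \ref{thm:Ax} gives at least $d+1$.
\end{proof}

\section{Approximate optimality conditions for the random graph}

\subsection{Notation}
Sums over vertices are normalized. For vectors, $\ip ab=\frac1n\sum_xa_xb_x$. For $n\times n$ matrices,
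\[
(XY)_{xy}=\frac1n\sum_zX_{xz}Y_{zy},\qquad (Xa)_x=\ip{X_x}a,\qquad \ip XY=\frac1{n^2}\sum_{x,y}X_{xy}Y_{xy},
\]
where $X_x$ is the row of $x$. The associated norms are written $\|\cdot\|$, so that $\|X\|_{\rm op}\le\|X\|$. The entrywise product is $X\circ Y$. Set
\[
\Sigma=\sigma(h+\alpha A^2),\qquad M=A-\Sigma,\qquad \Omega=\Sigma\circ(1-\Sigma),\qquad \hS=\sigma(h+\alpha\Sigma^2).
\]

For a pair $e$ of distinct vertices, let $\partial_e\Phi$ be the value of $\Phi$ with $e$ present minus its value with $e$ absent. The entry $\Sigma_e$ is the conditional probability of $e$ given all other edges. Hence
\begin{equation}\label{ibp}
\E[M_e\Phi]=\E[\Omega_e\,\partial_e\Phi].
\end{equation}
Every entry of $\partial_e\Sigma$ is $O(1/n)$, and it vanishes unless one of its indices lies in $e$.

We borrow the following notation from random matrix theory. Write $Y\prec b$, or $Y=O_\prec(b)$, if for every $j$ there is $C$ such that
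\[
\P\big(|Y|>b(\log n)^C\big)\le e^{-(\log n)^j}\qquad\text{for }n\ge C .
\]
Such bounds are uniform in $\theta$ and in all indices. They are preserved by maxima over $\exp((\log n)^{O(1)})$ variables. An event is \emph{overwhelming} if, for every $j$, it fails with probability at most $e^{-(\log n)^j}$ for large $n$.

\subsection{Edge resampling}
The next lemma is a variant of the use of Stein's method for concentration in \cite{CDey}, where an estimate of the type \eqref{rowEL} below also appears.

\begin{lemma}\label{lem:SD}
Let $Y=\sum_{e\in\mathcal E}g_eM_e$, where $\mathcal E$ is a set of pairs and the $g_e$ are uniformly bounded functions of the graph. Let $b\ge1$ and suppose that
\[
\sum_{e\in\mathcal E}|\partial_eg_e|\prec b,\qquad
\max_{e\in\mathcal E}|\partial_eY|\prec b,\qquad
\sum_{e\in\mathcal E}|g_e\,\partial_eY|\prec b^2 .
\]
Then $Y\prec b$.
\end{lemma}

\begin{proof}
Let $p=\lceil(\log n)^j\rceil$. Choose $B=b(\log n)^C$ so that the three quantities are at most $B$, $B$ and $B^2$, except with probability $e^{-(\log n)^{j+2}}$. By \eqref{ibp},
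\[
\E Y^{2p}=\sum_e\E\big[\Omega_e\,\partial_e(g_eY^{2p-1})\big]
\le\E\big[2pB^2(|Y|+B)^{2p-2}+B(|Y|+B)^{2p-1}\big]+1 .
\]
The last term accounts for the exceptional event, on which the sum is at most $(Cn^2)^{2p}$. Thus $a=(\E Y^{2p})^{1/2p}$ satisfies $a^{2p}\le(2p+2)B(a+B)^{2p-1}$. This forces $a\le11pB$, and Markov's inequality concludes the proof.
\end{proof}

Fix a set $Z$ of at most $C$ vertices. Call a random matrix $X$ \emph{tame} if its entries are uniformly bounded and
\[
\sum_{x,y}|\partial_eX_{xy}|\prec1\ \text{ when }e\cap Z=\emptyset,\qquad
\sum_{x,y}|\partial_eX_{xy}|\prec n\ \text{ otherwise}.
\]
The matrices $A$ and $\Sigma$ are tame, and so is $(x,y)\mapsto\Sigma_{xz}$ for $z\in Z$. Transposes, matrix products and entrywise Lipschitz functions of boundedly many tame matrices are tame.

\begin{lemma}\label{lem:tame}
\textup{(a)} Let $g$ be a bounded random vector with $\partial_eg_z\prec1/n$ for all $e\ni x$ and $z\ne x$. Then $\ip{M_x}g\prec n^{-1/2}$. Consequently,
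\begin{equation}\label{rowEL}
(A^2-\Sigma^2)_{xy}\prec n^{-1/2}\quad(x\ne y),\qquad \|\Sigma_x-\hS_x\|\prec n^{-1/2}.
\end{equation}
\textup{(b)} If $X$ and $X'$ are tame, then
\begin{equation}\label{weakEL}
\ip{XX'}M\prec n^{-1},\qquad \ip X{\Sigma-\hS}\prec n^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Diagonal entries contribute $O(1/n)$ to each inner product.

(a) For $Y=\sum_{z\ne x}g_zM_{xz}$ and $e\ni x$ we have $\partial_eY\prec1$. So Lemma \ref{lem:SD} applies with $b=\sqrt n$. For \eqref{rowEL}, write $A^2-\Sigma^2=MA+\Sigma M$.

(b) Let $g=XX'+(XX')^{\mathsf T}$ and $Y=\sum_eg_eM_e$. If $e\cap Z=\emptyset$, then $\partial_eg_e\prec1/n$ and $\partial_eY\prec1$. For the $O(n)$ other pairs these bounds become $1$ and $n$. Lemma \ref{lem:SD} with $b=n$ gives the first estimate. By Taylor's formula and \eqref{rowEL}, off the diagonal,
\[
\Sigma-\hS=\alpha\,\Omega\circ(MA+\Sigma M)+O_\prec(1/n).
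\]
The second estimate follows from the first, applied to the products $(X\circ\Omega)A$ and $\Sigma(X\circ\Omega)$.
\end{proof}

\begin{lemma}\label{lem:anti}
We have $\max_j\P(S_n=j)\le C/n$.
\end{lemma}

\begin{proof}
Let $Y=\sum_eM_e$. By \eqref{ibp}, $\E Y^2\le Cn^2$. Apply \eqref{ibp} to $\Phi=\one\{S_n>j\}$ and sum over $e$. Since $\Omega_e\ge c$,
\[
\Big(\tbinom n2-j\Big)\P(S_n=j)+(j+1)\P(S_n=j+1)\le C\,\E|Y|\le Cn .
\]
Add the inequalities for $j$ and $j-1$.
\end{proof}

\subsection{Vertex resampling}
At a maximizer, no gain is possible by moving mass from one row to another. The corresponding statement for the random graph is as follows. For a symmetric matrix $X$ and $\phi\in[0,1]^n$, put
\[
\mathcal P_X(\phi)=h\ip1\phi+\frac\alpha2\ip\phi{X\phi}-\ip1{I(\phi)} .
\]

\begin{lemma}\label{lem:vertex}
For all $x,y$ we have $\mathcal P_\Sigma(\Sigma_x)-\mathcal P_\Sigma(\Sigma_y)\prec1/n$.
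\end{lemma}

\begin{proof}
Fix $x$, and let $B$ be the adjacency matrix of the graph with $x$ removed. Vectors are now indexed by $z\ne x$, and sums are still divided by $n$. Given $B$, the row $a$ of $x$ has probability proportional to
\[
\varpi(a)=\exp\Big(nh\ip1a+\frac{n\alpha}2\ip a{Ba}\Big).
\]
Testing the Gibbs variational principle with product measures gives
\begin{equation}\label{gibbs}
\sum_a\varpi(a)\ge\exp(n\max\mathcal P_B).
\end{equation}

Let $\phi(a)=\sigma(h+\alpha Ba)$, which is the row $\Sigma_x$, and let $m=a-\phi(a)$. By Lemma \ref{lem:tame}(a), the entries of $g=Bm$ are $O_\prec(n^{-1/2})$. For $e\ni x$ we have $\sum_z|\partial_em_z|\le C$. Hence $|\partial_eg_z|\le C/n$, and $Y=n\ip m{Bm}$ satisfies $|\partial_eY|\le C\max_z|g_z|+C/n$. Lemma \ref{lem:SD} with $b=1$ gives $Y\prec1$.

Let $L$ be a large power of $\log n$. Call $a$ \emph{good} if
\[
\|Bm\|\le Ln^{-1/2}\qquad\text{and}\qquad|\ip m{Bm}|\le L/n .
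\]
By the previous paragraph it is enough to consider good rows.

Let $\Pi$ be the projection onto the eigenvectors of $B$ whose eigenvalues satisfy $|\alpha\lambda|>1$. Its rank is at most $\alpha^2$. For good $a,a'$ and $\delta=\phi(a)-\phi(a')$,
\[
\|\delta\|\le\frac{|\alpha|}4\|B\delta\|+CLn^{-1/2}
\le\frac{|\alpha|}4\|\Pi\delta\|+\frac14\|\delta\|+CLn^{-1/2}.
\]
So the good rows split into at most $n^C$ groups, within each of which $\|\delta\|\le CLn^{-1/2}$.

Fix a group, let $\phi=\phi(a')$ for one of its members $a'$, and let $\nu$ be the product measure with means $\sigma(h+\alpha B\phi)$. For every $a$,
\[
\varpi(a)=\nu(a)\exp\Big(n\ip1{\ell(h+\alpha B\phi)}-\frac{n\alpha}2\ip\phi{B\phi}+\frac{n\alpha}2\ip{a-\phi}{B(a-\phi)}\Big).
\]
For $a$ in the group, the last term is $O(L^2)$, because $a-\phi=m+\delta$. By \eqref{legendre}, the first two terms add up to $n\mathcal P_B(\phi)+O(L^2)$. The gradient of $\mathcal P_B$ at $\phi$ is $\alpha B(\phi-a')$, so $\mathcal P_B(\phi)=\mathcal P_B(\phi(a))+O(L^2/n)$. Summing over the groups and using \eqref{gibbs},
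\[
\P\big(a\text{ is good and }\mathcal P_B(\phi(a))<\max\mathcal P_B-L^3/n\ \big|\ B\big)\le n^Ce^{CL^2-L^3}.
\]

Since $\mathcal P_A-\mathcal P_B=O(1/n)$ uniformly, we have shown that $\mathcal P_A(\Sigma_x)=\max\mathcal P_A+O_\prec(1/n)$ for each $x$. Finally,
\[
\mathcal P_A(\Sigma_x)-\mathcal P_\Sigma(\Sigma_x)=\frac\alpha2\ip{\Sigma_x\otimes\Sigma_x}M\prec1/n,
\]
because $\Sigma_x\otimes\Sigma_x$ is a product of two tame matrices, with $Z=\{x\}$.
\end{proof}

\section{Control of the edge density at generic parameters}

This section is deterministic. Fix integers $D$ and $N$, and let $\B$ be the closed unit ball of $\R^D$. A \emph{state} $s$ consists of a probability measure $\mu=\sum_{i\le N}\mu_i\delta_{p_i}$ on $\B$ and a symmetric $D\times D$ matrix $\Theta$ with $\|\Theta\|_{\rm op}\le1$. We regard $s$ as the point $((\mu_i),(p_i),\Theta)$ of a Euclidean space. In the application, $\mu$ describes the rows of $\Sigma$, and $\Theta$ describes $\Sigma$ as an operator. Define
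\begin{align*}
F_s&=\iint\ell(h+\alpha\,p\cdot q)\,d\mu\,d\mu-\alpha\int p\cdot\Theta p\,d\mu+\frac\alpha3\operatorname{tr}\Theta^3,\\
G_s(p)&=\int\ell(h+\alpha\,p\cdot q)\,d\mu(q)-\frac\alpha2\,p\cdot\Theta p-c_s,\\
e_s&=\iint\sigma(h+\alpha\,p\cdot q)\,d\mu\,d\mu,\qquad
\varepsilon_s=\Big\|\Theta^2-\int pp^{\mathsf T}d\mu\Big\|_{\rm op},
\end{align*}
where the constant $c_s$ is chosen so that $\int G_s\,d\mu=0$. For a vector $\dot s$ of the ambient space, let $H_{s,\dot s}(p)$ be the derivative of $G_s(p)$ with respect to $(h,s)$ in the direction $(1,\dot s)$.

\begin{proposition}\label{prop:generic}
Every generic point has a neighborhood, and a constant $K$, with the following property. For every $\theta$ in the neighborhood and every state with $|F_s-2f_\theta|\le1/K$, there are a vector $\dot s$ with $|\dot s|\le K$ and a $K$-Lipschitz map $\xi:\B\to\R^D$ with $|\xi|\le K$, such that $H=H_{s,\dot s}$ satisfies
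\begin{gather}
\Big|e_s-u^*-2\int H\,d\mu\Big|\le K\varepsilon_s,\label{gen1}\\
|H(p)+\xi(p)\cdot\nabla G_s(p)|\le K|G_s(p)|\qquad\text{for all }p\in\B.\label{gen2}
\end{gather}
\end{proposition}

The proof follows the curve selection argument used to construct Verdier and Thom stratifications; see \cite{Loi}.

\begin{proof}
Consider a weaker property of the pair $(\theta,K)$. It asks for $\dot s$ as in the statement, but asks for $\xi$ and \eqref{gen2} only on each set of at most $2^{D+1}$ points of $\B$, separately. This property is definable, and it becomes weaker as $K$ grows. We claim that the set of $\theta$ at which it fails for every $K$ has empty interior.

Suppose that this set contains an open rectangle, on which we may assume $f$ analytic. Choose definably a state $s(\theta,\tau)$ that violates the property for $K=1/\tau$. Then $\varphi=F_s-2f$ satisfies $|\varphi|\le\tau$. Shrink the rectangle and the range of $\tau$ so that \eqref{puiseux} holds for $\varphi$ and for the coordinates of $s$. The function $\lambda=\partial_h\varphi/(\tau\partial_\tau\varphi)$, taken to be $0$ if $\varphi\equiv0$, is then bounded. Put
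\[
\cD=\partial_h-\lambda\tau\partial_\tau,\qquad \dot s=\cD s .
\]
The vector $\dot s$ is bounded and $\cD\varphi=0$. By the chain rule,
\[
u^*=\cD F_s=e_s+2\int G_s\,d(\cD\mu)+\alpha\operatorname{tr}\Big[(\cD\Theta)\Big(\Theta^2-\int pp^{\mathsf T}d\mu\Big)\Big].
\]
Here $\int G\,d(\cD\mu)$ stands for $\sum_i[(\cD\mu_i)G(p_i)+\mu_i\nabla G(p_i)\cdot\cD p_i]$. Differentiating the identity $\int G_s\,d\mu=0$ shows that $\int G_s\,d(\cD\mu)=-\int H\,d\mu$. So \eqref{gen1} holds with a constant independent of $\tau$.

For small $\tau$, the property must therefore fail because of a set of at most $2^{D+1}$ points $q_j(\theta,\tau)$, which we choose definably. Shrink again, so that \eqref{puiseux} holds for the functions $G_s(q_j)$ and for the coordinates of $q_j$ and of $q_i-q_j$. The vectors $\xi_j=\cD q_j$ then satisfy
\[
|\xi_j|\le C,\qquad|\xi_i-\xi_j|\le C|q_i-q_j|,
\]
and
\[
|H(q_j)+\xi_j\cdot\nabla G_s(q_j)|=\big|\cD[G_s(q_j)]\big|\le C|G_s(q_j)| .
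\]
This is a contradiction once $1/\tau>C$, and the claim follows.

The infimum of the admissible $K$ is thus a definable function, finite at generic points. So it is also locally bounded at generic points. For each $p\in\B$, the vectors $\xi$ with $|\xi|\le K$ that satisfy \eqref{gen2} at $p$ form a nonempty compact convex set. Theorem \ref{thm:FS} gives a Lipschitz selection on all of $\B$, and we enlarge $K$ accordingly.
\end{proof}

\section{Speed of convergence and Gaussian tails}

\subsection{Reduction to bounded dimension}
Let $\bar\alpha=1+\max_Q|\alpha|$ and $\rho=1/(4\bar\alpha^2)$. Let $\mathcal H_k$ be the class of holomorphic maps from the strip $\{\zeta\in\C^k:\max_j|\operatorname{Im}\zeta_j|<\rho\}$ to the closed unit ball of $\C^D$ that are real on $\R^k$. On $[0,1]^k$ these maps are uniformly Lipschitz. By truncating Taylor series, one sees that $\mathcal H_k$ has a $1/n$-net of cardinality $\exp((\log n)^{O(1)})$ for the uniform norm on $[0,1]^k$.

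\begin{lemma}\label{lem:reduce}
There are $D$, $c$ and $C$, depending only on $Q$, such that on an overwhelming event one can find:
\begin{itemize}
\item a $D$-dimensional subspace of $\R^n$, identified isometrically with $\R^D$, with orthogonal projection $P$;
\item vertices $z_1,\dots,z_k$ with $k\le C$, and a map $\pi\in\mathcal H_k$.
\end{itemize}
With $p_x=P\Sigma_x\in\B$ and $\zeta_x=(\ip{\Sigma_x}{\Sigma_{z_j}})_{j\le k}$, they satisfy
\begin{equation}\label{lowrank}
\|\Sigma_x-p_x\|\prec n^{-1/2},\qquad|p_x-\pi(\zeta_x)|\prec n^{-1/2},
\end{equation}
and the points $p_x$ are covered by $C$ balls of radius $n^{-c}$.
\end{lemma}

\begin{proof}
By \eqref{nearK} and compactness, it suffices to treat pairs $(\theta,A)$ in a small neighborhood of a fixed $(\theta_0,W_0)\in\mathcal K$. Below, ``small'' means as small as we wish, provided that the neighborhood is small and $n$ is large. Let $W_0$ have block sizes $\mu_1,\dots,\mu_k$ and matrix of values $\sW$.

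There is a partition $B_1,\dots,B_k$ of $[n]$, with proportions close to $\mu$, such that $A$ is close in cut norm to the associated block matrix. For matrices with bounded entries, a small cut norm implies a small operator norm. So the squares of the two matrices are close in $\|\cdot\|$. By \eqref{EL}, $\Sigma$ is then close to the block matrix in $\|\cdot\|$. Choose $z_j\in B_j$ whose row $\Sigma_{z_j}$ is close to the corresponding block row. Then
\[
\Upsilon=\Sigma-\sum_j\one_{B_j}\otimes\Sigma_{z_j}
\]
has small norm, and its entries lie in $[-1,1]$.

For $\zeta$ in the strip, consider the map
\[
\phi\longmapsto\sigma\Big(h+\alpha\sum_j\zeta_j\one_{B_j}+\alpha\Upsilon\phi\Big)
\qquad\text{on }\{\phi\in\C^n:\|\operatorname{Im}\phi\|\le2\bar\alpha\rho\}.
\]
The arguments of $\sigma$ have imaginary part less than $1$, and there $|\sigma|,|\sigma'|\le1$. If $\bar\alpha\|\Upsilon\|\le\frac12$, the map preserves this set and contracts by a factor $\frac12$. Its fixed point $\phi(\zeta)$ is holomorphic in $\zeta$ and has norm at most $1$. For $\zeta=\zeta_x$, the map sends $\Sigma_x$ to $\hS_x$. So \eqref{rowEL} gives
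\begin{equation}\label{rowparam}
\|\Sigma_x-\phi(\zeta_x)\|\prec n^{-1/2}.
\end{equation}

Set $\Psi(\zeta)=\zeta-(\ip{\phi(\zeta)}{\Sigma_{z_j}})_j$. Then $\Psi(\zeta_x)\prec n^{-1/2}$. Moreover, on compact subsets of the strip, $\Psi$ is uniformly close to
\[
\Psi_0(\zeta)=\zeta-\sW\operatorname{diag}(\mu)\,\sigma(h_0+\alpha_0\zeta).
\]
By Lemma \ref{lem:isolated}, $\Psi_0$ has finitely many zeros in $[0,1]^k$. Surround each by a closed complex ball that contains no other zero. There is $\eta>0$ such that $|\Psi_0|\ge3\eta$ on the boundaries of these balls and on the rest of the cube. We may assume $|\Psi-\Psi_0|<\eta$ on the balls and on the cube.

In each ball, $\Psi$ is a branched covering of $\{|w|<\eta\}$. By Rouch\'e's principle, its degree $d$ is the multiplicity of the zero of $\Psi_0$. For each $j$, the polynomial
\[
\mathsf p_{j,w}(T)=\prod_{\Psi(\zeta')=w}(T-\zeta'_j),
\]
with the product taken over the ball and with multiplicities, has coefficients that are bounded and holomorphic in $w$ \cite{Ch}. Since $\mathsf p_{j,\Psi(\zeta)}(\zeta_j)=0$, we get $|\mathsf p_{j,0}(\zeta_j)|\le C|\Psi(\zeta)|$. Thus $\zeta_j$ is within $C|\Psi(\zeta)|^{1/d}$ of one of the $d$ roots of $\mathsf p_{j,0}$.

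It follows that, on an overwhelming event, all the $\zeta_x$ lie in at most $C$ balls of radius $n^{-c}$ centered in the cube. Take a subspace that contains the Taylor coefficients of $\phi$, up to order $\lceil1/c\rceil$, at these centers. Its dimension can be fixed independently of $n$. By Cauchy's estimates, $\phi(\zeta_x)$ is within $O(1/n)$ of this subspace. The lemma follows from \eqref{rowparam}, with $\pi=P\phi$, after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}
We attach a state to the graph and apply Proposition \ref{prop:generic}.

\emph{Construction of the state.} Let $\Theta=P\Sigma P$. Split the points $p_x$ into at most $C$ clusters of radius $n^{-c}$, and let $r=\lceil1/c\rceil$. By Carath\'eodory's theorem, each cluster carries a measure supported on boundedly many of its points, with the same moments of orders $0,\dots,r$ as the part of $\frac1n\sum_x\delta_{p_x}$ in that cluster. Let $\mu$ be the sum of these measures. It has at most $N=N(Q)$ atoms, and Taylor's formula gives
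\begin{equation}\label{cubature}
\Big|\int\psi\,d\mu-\frac1n\sum_x\psi(p_x)\Big|\le\frac Cn\|\psi\|_{C^{r+1}(\B)} .
\end{equation}
Fix a deterministic $1/n$-net of the set of states, of polynomial size. Let $s$ be a point of the net nearest to $(\mu,\Theta)$. This rounding changes each quantity below by $O(1/n)$.

\emph{Properties of the state.} By \eqref{lowrank}, $\|(1-P)\Sigma\|\prec n^{-1/2}$. Each of the following differences contains two factors of size $O_\prec(n^{-1/2})$, so each is $O_\prec(1/n)$:
\begin{gather*}
p_x\cdot p_y-(\Sigma^2)_{xy},\qquad
\Theta^2-\frac1n\sum_xp_xp_x^{\mathsf T}=-P\Sigma(1-P)\Sigma P,\\
p_x\cdot\Theta p_x-\ip{\Sigma_x}{\Sigma\Sigma_x},\qquad
\Theta p_x-\frac1n\sum_y\Sigma_{xy}p_y=-P\Sigma(1-P)\Sigma_x .
\end{gather*}
Together with \eqref{cubature} and \eqref{weakEL}, this gives
\begin{equation}\label{state1}
\varepsilon_s\prec\frac1n,\qquad
e_s=\ip1\hS+O_\prec\Big(\frac1n\Big)=\frac{2S_n}{n^2}+O_\prec\Big(\frac1n\Big),
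\end{equation}
and
\begin{equation}\label{state2}
\nabla G_s(p_x)=\frac\alpha n\sum_y(\hS-\Sigma)_{xy}\,p_y+O_\prec\Big(\frac1n\Big).
\end{equation}
By \eqref{legendre} and \eqref{rowEL}, we also have $G_s(p_x)+c_s=\mathcal P_\Sigma(\Sigma_x)+O_\prec(1/n)$. Lemma \ref{lem:vertex} and the normalization of $G_s$ now imply
\begin{equation}\label{state3}
G_s(p_x)\prec1/n .
\end{equation}
Finally, $t(A)-t(\Sigma)=\ip A{A^2-\Sigma^2}+\ip M{\Sigma^2}\prec n^{-1/2}$. Therefore
\[
F_s=\ip1{\ell(h+\alpha A^2)}-\frac{2\alpha}3\,t(A)+O_\prec(n^{-1/2}).
\]
The main term is continuous in $(\theta,A)$ for the cut distance, and by \eqref{EL} it equals $2f$ on $\mathcal K$. So \eqref{nearK} shows that $|F_s-2f|\le1/K$ is overwhelming, for any fixed $K$.

\emph{Conclusion.} Let $\theta$ lie in a neighborhood given by Proposition \ref{prop:generic}. For each point of the net with $|F_s-2f|\le1/K$, fix $\dot s$ and $\xi$ in advance. The derivatives of $H$ up to order $r+1$ are bounded. By \eqref{gen1}, \eqref{gen2} and \eqref{cubature}--\eqref{state3},
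\begin{align*}
\frac{2S_n}{n^2}-u^*&=\frac2n\sum_xH(p_x)+O_\prec(1/n)\\
&=-\frac2n\sum_x\xi(p_x)\cdot\nabla G_s(p_x)+O_\prec(1/n)
=2\alpha\ip X{\Sigma-\hS}+O_\prec(1/n),
\end{align*}
where $X_{xy}=\xi(p_x)\cdot p_y$.

Since $\|\Sigma-\hS\|\prec n^{-1/2}$, the bound \eqref{lowrank} allows us to replace $X$ by
\[
X'_{xy}=\xi(\pi'(\zeta_x))\cdot\pi'(\zeta_y),
\]
where $\pi'$ is the point nearest to $\pi$ in a fixed $1/n$-net of $\mathcal H_k$. For each deterministic choice of $(s,\pi',z_1,\dots,z_k)$, the matrix $X'$ is tame, with $Z=\{z_1,\dots,z_k\}$ and with uniform constants. There are only $\exp((\log n)^{O(1)})$ choices. So \eqref{weakEL} and a union bound give
\[
\frac{2S_n}{n^2}-u^*\prec\frac1n .
\]
This proves the upper bounds, locally uniformly in $\theta$.

The lower bound follows from Lemma \ref{lem:anti}. That lemma also gives $\partial_hm_n=2n^{-2}\operatorname{Var}S_n\ge c$. Integrating in $h$ and letting $n\to\infty$ yields $v\ge c$. \qed

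\subsection{Proof of Theorem \ref{thm:tails}}
Tilting by $e^{tV_n}$ replaces $\theta$ by $\theta_t=(\alpha,h+\sqrt2\,t/n)$. Hence
\begin{equation}\label{mgf}
\Lambda(t):=\log\E\,e^{tV_n}=\frac n{\sqrt2}\int_0^t\big(m_n(\theta_{t'})-m_n(\theta)\big)\,dt' .
\end{equation}
Apply Theorem \ref{thm:speed} on a compact neighborhood of $\mathcal C$. For a suitable power $L$ of $\log n$ and for $|t|\le cn$, we get
\[
\Lambda(t)=\frac{vt^2}2+O\Big(|t|L+\frac{|t|^3}n\Big).
\]
Chernoff's bound with $t=x/v$ gives the upper estimate.

For the lower estimate, let $L\le x\le c'n$ with $c'$ small, and choose $t$ with $\frac n{\sqrt2}(u^*(\theta_t)-u^*(\theta))=x+L$. Then $t=x/v+O(L+x^2/n)$. If the power in $L$ is large enough, Theorem \ref{thm:speed} gives $\P_{n;\theta_t}(x\le V_n\le x+2L)\ge\frac12$. Therefore
\[
\log\P_{n;\theta}(V_n\ge x)\ge\Lambda(t)-t(x+2L)-\log2=-\frac{x^2}{2v}+O\Big(xL+\frac{x^3}n\Big).
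\]
The lower tail is treated in the same way, with $t<0$. \qed

\section{Central limit theorem}

By \eqref{mgf}, it is enough to expand $m_n$ with an error $o(1/n)$. We first establish the nondegeneracy that this requires.

\subsection{Nondegeneracy at rigid points}
The rigid points in the interior of $Q$ form an open definable set. Near such a point, let the maximizer have block sizes $\mu_1,\dots,\mu_k$ and matrix of values $\sW$. In matrix products we identify $\mu$ with $\operatorname{diag}(\mu)$.

Call \emph{types} all the solutions $\phi^{(1)},\dots,\phi^{(\kappa)}\in[0,1]^k$ of
\[
\phi=\sigma(h+\alpha\sW\mu\phi).
\]
There are finitely many, by Lemma \ref{lem:isolated}, and we let the first $k$ be the rows of $\sW$. Near a generic rigid point, $\kappa$ is constant and the types are analytic in $\theta$. Extend $\mu$ by zeros, and extend $\sW$ to the $\kappa\times\kappa$ matrix
\[
\sW_{ij}=\sigma\Big(h+\alpha\sum_{l\le k}\mu_l\phi_l^{(i)}\phi_l^{(j)}\Big).
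\]
Then $\sW=\sigma(h+\alpha\sW\mu\sW)$. Put $\omega=\sW\circ(1-\sW)$, with rows $\omega_i$. On symmetric matrices $\Delta$ and on vectors $g$, define
\[
\mathsf L\Delta=\Delta-\alpha\,\omega\circ(\Delta\mu\sW+\sW\mu\Delta),\qquad
\mathsf L_ig=g-\alpha\,\omega_i\circ(\sW\mu g).
\]

\begin{lemma}\label{lem:nondeg}
At generic rigid points, $\mathsf L$ and all the $\mathsf L_i$ are invertible. So are the operators obtained by deleting any of the indices greater than $k$.
\end{lemma}

\begin{proof}
Since $\mu_i=0$ for $i>k$, these operators are block triangular. Their diagonal blocks are identities, the operator $\mathsf L$ on $k\times k$ matrices, and the operators $\mathsf L_i$ on $\R^k$. It suffices to treat the last two kinds. If $k=1$, they are numbers greater than $1$, because $\alpha<0$.

Let $k\ge2$. Let $r$ be the list of the functions $\sigma^{-1}(\phi_l^{(i)})$ of $\theta$, let $d$ be as in Theorem \ref{thm:Ax}, and let $\mathbb K=\C(e^r)$. Because $\mu$ is constant, each component of $r$ belongs to $h+\alpha\mathbb K$. Hence $\C(r,e^r)\subset\mathbb K(\alpha,h)$.

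The $k\times k$ matrix $\sW\mu\sW$ is the Gram matrix of distinct rows, so its entries are not all equal. Therefore $(\alpha,h)$ can be recovered analytically from $r$, and the Jacobian of $r$ has rank $2$. By Theorem \ref{thm:Ax}, $\mathbb K(\alpha,h)$ has transcendence degree at least $d+2$. That of $\mathbb K$ is at most $d$. So $\alpha$ is transcendental over $\mathbb K$.

Each determinant in question is a polynomial in $\alpha$ with coefficients in $\mathbb K$ and constant term $1$. It is therefore a nonzero analytic function of $\theta$.
\end{proof}

Let $\mu'$ be a probability vector on $[\kappa]$ close to $\mu$. By the implicit function theorem, the equation $\sW=\sigma(h+\alpha\sW\mu'\sW)$ has an analytic solution $\sW(\theta,\mu')$ that extends the one above. Let $\widehat F(\theta,\mu')$ and $\widehat e(\theta,\mu')$ be the values of $\cF_\theta$ and $e$ at the resulting step graphon. Since $\sW$ is a critical point for fixed $\mu'$, we have $\partial_h\widehat F=\widehat e$. Put
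\[
R(\theta,\mu')=\max\big\{|\partial_{\mu'_i}\widehat F-\partial_{\mu'_j}\widehat F|:\ \mu'_i>0,\ \mu'_j>0\big\}.
\]
The next lemma replaces nondegeneracy with respect to the block sizes.

\begin{lemma}\label{lem:loj}
For $\theta$ near a generic rigid point and $\mu'$ near $\mu$,
\[
|\mu'-\mu|\le R^c\qquad\text{and}\qquad|\widehat e-u^*|\le CR^{1+c}.
\]
\end{lemma}

\begin{proof}
There is nothing to prove for $\mu'=\mu$. Let $\mu'(\theta,\tau)$ be any definable family with $|\mu'-\mu|=\tau$, for small $\tau>0$, and let $\varphi=\widehat F-2f$ along it. Then $\varphi\to0$, and $\varphi<0$ because the maximizer is unique.

Apply Theorem \ref{thm:puiseux} to $\varphi$ and to each $\mu'_j-\mu_j$. Since $\mu$ is constant, the vectors $\partial_h\mu'$ and $\tau\partial_\tau\mu'$ are $O(\tau)$. They have sum zero, and they vanish outside the support of $\mu'$. Hence
\[
|\tau\partial_\tau\varphi|\le C\tau R,\qquad|\partial_h\varphi-(\widehat e-u^*)|\le C\tau R .
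\]
By \eqref{puiseux}, $|\varphi|+|\widehat e-u^*|\le C\tau R$ near generic $\theta$. As $|\varphi|$ is comparable to a power of $\tau$, we also get $R\ge\tau^C$.

First apply this to a family that minimizes $R$ on $\{|\mu'-\mu|=\tau\}$. Such a family exists because $R$ is lower semicontinuous. Then apply it to a family at which $|\widehat e-u^*|/R$ is at least half of its supremum. This shows that $R\ge\tau^C$ and $|\widehat e-u^*|\le C\tau R$ for all $\mu'$ at distance $\tau$ from $\mu$.
\end{proof}

\subsection{Expansion of the average edge density}

\begin{proposition}\label{prop:mean}
Let $\theta_0$ be a rigid point at which the conclusions of Lemmas \ref{lem:nondeg} and \ref{lem:loj} hold. There is $b\in\R$ such that, for every sequence $\theta_n\to\theta_0$,
\[
n\big(m_n(\theta_n)-u^*(\theta_n)\big)\longrightarrow b .
\]
\end{proposition}

\begin{proof}
We work under $\P_{n;\theta_n}$ and write $\sW^0=\sW(\theta_0,\mu)$.

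\emph{Step 1: labels.} Call a labeling $i:[n]\to[\kappa]$ \emph{$\delta$-admissible} if each of its proportions is within $\delta$ of the corresponding $\mu_j$, and
\[
|\Sigma_{xy}-\sW^0_{i(x)i(y)}|\le\delta\qquad\text{for all }x\ne y .
\]
For each $\delta>0$, such a labeling exists on an overwhelming event. Indeed, in the proof of Lemma \ref{lem:reduce}, each $\zeta_x$ is close to a zero of $\Psi_0$. By \eqref{rowparam}, each $\Sigma_x$ is then close in $\|\cdot\|$ to $\sum_l\phi_l^{(i)}\one_{B_l}$, for some type $i=i(x)$. Most vertices of $B_l$ receive the label $l$, and \eqref{rowEL} gives the entrywise bound.

Fix a small $\delta_0$. In a $\delta_0$-admissible labeling, two vertices share a label exactly when their rows of $\Sigma$ are close. So all such labelings define the same partition. The entries of $\sW^0$ and $\mu$ take finitely many values, so the numbers $\sW^0_{i(x)i(y)}$, $x\ne y$, and $\mu_{i(x)}$ are also the same for all of them. Hence, if one of them is $\delta$-admissible, all are.

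Flipping an edge changes $\Sigma$ by $O(1/n)$. So, on an overwhelming event, it does not change the set of $\delta_0$-admissible labelings. Use the lexicographically first one, with classes $C_1,\dots,C_\kappa$ and proportions $\mu_n$. If there is none, use a fixed labeling with proportions close to $\mu$. Every function of the labeling is then annihilated by all the $\partial_e$ on an overwhelming event. In particular, bounded matrices that depend only on the labeling are tame.

\emph{Step 2: entrywise bounds.} From now on, $\sW$, $\omega$, $\mathsf L$ and $\mathsf L_i$ are evaluated at $(\theta_n,\mu_n)$. Let $W_{xy}=\sW_{i(x)i(y)}$, so that $W=\sigma(h+\alpha W^2)$ exactly. Write $\omega$ also for $W\circ(1-W)$. On symmetric $n\times n$ matrices, define
\[
\cL Y=Y-\alpha\,\omega\circ(YW+WY).
\]
We claim that $\|Y\|_\infty\le C\|\cL Y\|_\infty$. Averaging $\cL Y$ over the nonempty sets $C_i\times C_j$ and inverting $\mathsf L$ bounds the block averages of $Y$. Next, averaging the row of $x$ over the classes and inverting $\mathsf L_{i(x)}$ bounds the class averages of $Y_x$. These control $YW+WY$, and hence $Y$.

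By \eqref{rowEL}, $\hS=\sigma(h+\alpha\hS^2)+O_\prec(n^{-1/2})$ in every entry. Thus
\[
\|\cL(\hS-W)\|_\infty\le C\|\hS-W\|_\infty^2+O_\prec(n^{-1/2}).
\]
By Step 1, $\|\hS-W\|_\infty$ is small, so it is $O_\prec(n^{-1/2})$. Put
\[
\Gamma=\Sigma-W,\qquad E=A-W=\Gamma+M,\qquad X=A^2-W^2=EW+WE+E^2 .
\]
Using Lemma \ref{lem:tame}(a), all entries of $EW$, and the off-diagonal entries of $\Gamma$, $X$ and $E^2$, are $O_\prec(n^{-1/2})$. In particular, $\|E\|_{\rm op}^2\le\|E^2\|\prec n^{-1/2}$.

\emph{Step 3: class sizes.} Let $\Phi$ be a bounded symmetric block matrix that depends only on the labeling. Then $\Delta_\Phi=\cL^{-1}(\omega\circ\Phi)$ is of the same kind. For every symmetric $Y$, with entrywise division,
\begin{equation}\label{dual}
\ip\Phi Y=\ip{\Delta_\Phi/\omega}{\cL Y}.
\end{equation}
Taylor's formula gives $\cL\Gamma=\Sigma-\hS+O_\prec(1/n)$. Also, each $\one_{C_i}\otimes\one_{C_j}$ is a product of two tame matrices. So \eqref{weakEL} yields
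\begin{equation}\label{blocksum}
\ip\Phi\Gamma\prec1/n,\qquad\ip\Phi E\prec1/n .
\end{equation}
The row $W_x$ is a critical point of $\mathcal P_W$. Therefore
\[
\mathcal P_\Sigma(\Sigma_x)=\mathcal P_W(W_x)+\frac\alpha2\ip{W_x\otimes W_x}\Gamma+O_\prec(1/n)=\mathcal P_W(W_x)+O_\prec(1/n).
\]
Moreover, $2\mathcal P_W(W_x)$ is the derivative of $\widehat F$ with respect to $\mu'_{i(x)}$ at $\mu_n$. Lemma \ref{lem:vertex} thus gives $R(\theta_n,\mu_n)\prec1/n$. By Lemma \ref{lem:loj},
\begin{equation}\label{sizes}
|\mu_n-\mu|\prec n^{-c},\qquad\frac{2S_n}{n^2}-u^*(\theta_n)=\ip1E+O_\prec(n^{-1-c}).
\end{equation}

\emph{Step 4: second order expansion.} Off the diagonal, Taylor's formula gives
\begin{equation}\label{second}
\cL E=M+\alpha\,\omega\circ E^2+\frac{\alpha^2}2\,\omega\circ(1-2W)\circ X\circ X+O_\prec(n^{-3/2}).
\end{equation}
On the diagonal, $(\cL E)_{xx}=-W_{xx}+O_\prec(n^{-1/2})$. Apply \eqref{dual} with $\Phi=1$, and write $\Delta=\Delta_1$. A prime will indicate that diagonal terms are omitted. We obtain
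\begin{multline}\label{expansion}
\ip1E=\ip{\Delta/\omega}M'+\alpha\ip\Delta{E^2}+\frac{\alpha^2}2\ip{\Delta\circ(1-2W)}{X\circ X}'\\
-\frac1{n^2}\sum_x\Delta_{xx}\Big(\frac{W_{xx}}{\omega_{xx}}+\alpha(E^2)_{xx}\Big)+O_\prec(n^{-3/2}).
\end{multline}
By \eqref{ibp} and Step 1, the first term has expectation $o(1/n)$. Off the diagonal, $M\circ M=\Omega+(1-2\Sigma)\circ M$. So Lemma \ref{lem:tame}(a) gives
\begin{equation}\label{squares}
\frac1n\sum_{z\in C_l}M_{xz}^2=\mu_{n,l}\,\omega_{i(x)l}+O_\prec(n^{-1/2}).
\end{equation}
This determines $(E^2)_{xx}$ to the same accuracy. Hence $n$ times the expectation of the diagonal sum in \eqref{expansion} has a limit that depends only on $\theta_0$. It remains to prove the same for the two quadratic terms.

Define
\[
\bar E_{x,l}=\ip{E_x}{\one_{C_l}},\qquad
\bar M_{x,l}=\frac1n\sum_{z\in C_l\setminus\{x\}}M_{xz},\qquad
N_{xy}=\frac1n\sum_{z\ne x,y}M_{xz}M_{yz}.
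\]
Sum \eqref{second} over $y\in C_l$ and use \eqref{blocksum}. With $i=i(x)$,
\[
\bar E_{x,l}-\alpha\mu_{n,l}\,\omega_{il}(\sW\bar E_x)_l=\bar M_{x,l}+\alpha\,\omega_{il}(E^2\one_{C_l})_x+O_\prec(1/n).
\]
The matrix acting on $\bar E_x$ has the same determinant as $\mathsf L_i$. Call its inverse $\mathsf B_i$. We have
\[
\|E^2\one_{C_l}\|\le\|E\|_{\rm op}\|E\one_{C_l}\|\prec n^{-3/4},\qquad
\|E^2-M^2\|\le2\|E\|_{\rm op}\|\Gamma\|+\|\Gamma\|^2\prec n^{-3/4}.
\]
Thus, up to errors whose root mean square over $x$, or over $x\ne y$, is $O_\prec(n^{-3/4})$,
\[
\bar E_x=\mathsf B_{i(x)}\bar M_x,\qquad
X_{xy}=(\sW\mathsf B_{i(x)}\bar M_x)_{i(y)}+(\sW\mathsf B_{i(y)}\bar M_y)_{i(x)}+N_{xy}.
\]
Also, $\ip\Delta{E^2}=\frac1n\sum_x\sum_{l,l'}\Delta_{ll'}\bar E_{x,l}\bar E_{x,l'}$, where $\Delta_{ll'}$ are the block values of $\Delta$.

So, up to $O_\prec(n^{-5/4})$, both quadratic terms are averages over $x\ne y$ of quadratic forms in $\bar M_x$, $\bar M_y$ and $N_{xy}$. Their coefficients depend on the labels of $x$ and $y$, and analytically on $(\theta_n,\mu_n)$. By \eqref{sizes}, we may replace $\mu_n$ by $\mu$ in these coefficients.

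\emph{Step 5: covariances.} Fix $x\ne y$, and let $\chi$ be the indicator that their labels are $i$ and $j$. For distinct $x,z,w$ we have $\partial_{xz}\Sigma_{xw}=\frac\alpha n\Omega_{xw}A_{zw}+O(n^{-2})$. Hence, for $z\ne x,y$ and up to errors $O_\prec(n^{-1/2})$,
\[
n\,\partial_{xz}\bar M_{x,l}=\one_{z\in C_l}-\alpha\mu_{n,l}\,\omega_{i(x)l}\sW_{i(z)l},\qquad
n\,\partial_{xz}\bar M_{y,l}=0,\qquad
n\,\partial_{xz}N_{xy}=M_{yz}.
\]
The last formula uses Lemma \ref{lem:tame}(a) at the vertex $y$, with $g_w=\Omega_{xw}A_{zw}$. For $z=y$, the three left-hand sides are $O(1)$.

Let $\Xi$ be any of the variables $\bar M_{x,l'}$, $\bar M_{y,l'}$ and $N_{xy}$. Each of them is $O_\prec(n^{-1/2})$. By \eqref{ibp},
\begin{align*}
n\,\E[\chi\bar M_{x,l}\Xi]&=\E\Big[\chi\sum_{z\in C_l\setminus\{x\}}\Omega_{xz}\,\partial_{xz}\Xi\Big]+o(1),\\
n\,\E[\chi N_{xy}^2]&=\E\Big[\chi\sum_{z\ne x,y}\Omega_{xz}M_{yz}\,\partial_{xz}N_{xy}\Big]+o(1).
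\end{align*}
Insert the derivatives and use \eqref{squares}. With $\omega$ and $\sW$ now evaluated at $(\theta_0,\mu)$,
\begin{align*}
n\,\E[\chi\bar M_{x,l}\bar M_{x,l'}]&=\mu_l\omega_{il}\big(\one_{l=l'}-\alpha\mu_{l'}\omega_{il'}\sW_{ll'}\big)\,\E\chi+o(1),\\
n\,\E[\chi N_{xy}^2]&=\sum_l\mu_l\omega_{il}\omega_{jl}\;\E\chi+o(1),
\end{align*}
while $n\,\E[\chi\bar M_{x,l}\bar M_{y,l'}]$ and $n\,\E[\chi\bar M_{x,l}N_{xy}]$ are $o(1)$. These estimates are uniform, and they also hold with $x$ and $y$ exchanged. The average of $\E\chi$ over all pairs tends to $\mu_i\mu_j$. So $n$ times the expectation of each quadratic term has a limit that depends only on $\theta_0$. Together with \eqref{sizes} and \eqref{expansion}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We include in $\cM$ the non-generic points of Lemmas \ref{lem:nondeg} and \ref{lem:loj}. By Proposition \ref{prop:mean}, uniformly for bounded $t$,
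\[
\frac n{\sqrt2}\big(m_n(\theta_t)-m_n(\theta)\big)=\frac n{\sqrt2}\big(u^*(\theta_t)-u^*(\theta)\big)+o(1)=vt+o(1).
\]
By \eqref{mgf}, $\log\E\,e^{tV_n}\to vt^2/2$ for every real $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We use the spectral inequality of Radin and Sadun \cite{RS}. The resulting threshold appears in \cite{KY} for the model with edge density fixed at $\frac12$.

Let $W$ have mean $e$ and standard deviation $s\le\frac12$. As operators,
\[
t(W)=e^3+3e\,\|(W-e)1\|^2+\operatorname{tr}(W-e)^3\ge e^3-s^3 .
\]
We have $I(u)+\log2=J(2u-1)$, and
\[
\iint(2W-1)^{2j}\ge\big((2e-1)^2+4s^2\big)^j\ge(2e-1)^{2j}+(2s)^{2j}.
\]
So, for $\alpha<0$,
\begin{equation}\label{spectral}
\cF_\theta(W)\le\cF_\theta(e)+\frac{|\alpha|}3s^3-J(2s),
\end{equation}
and the value $\cF_\theta(e)$ at the constant graphon $e$ is strictly concave in $e$.

If $\alpha_*<\alpha<0$, it follows that the maximizer is constant and unique. There is only one type, because $\phi\mapsto\sigma(h+\alpha u^*\phi)$ is decreasing. The conclusions of Lemmas \ref{lem:nondeg} and \ref{lem:loj} then hold at every point, so the proof of Theorem \ref{thm:clt} applies without exceptions.

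Now let $\alpha<\alpha_*$ and $4h=-\alpha$. The right side of \eqref{spectral} is maximal only when $e=\frac12$ and $0<s<\frac12$. Its maximum is attained by the graphon with two equal blocks, with value $\frac12-s$ inside the blocks and $\frac12+s$ between them. So every maximizer has $e=\frac12$ and $0<t<\frac18$.

Neeman, Radin and Sadun \cite{NRS} proved that, for $(e,t)$ in an open neighborhood of this segment, the unique graphon of maximal entropy with densities $(e,t)$ has two equal blocks. By the compactness of $\mathcal K$, all maximizers at nearby parameters have their densities in this neighborhood. Off $\cM$, these densities are determined by $\nabla f$, so the maximizer is unique. These points are therefore rigid.
\end{proof}

\subsection{What remains open}\label{sec:open}
The set $\cM$ is not explicit, and it may be larger than the set of phase transitions. We expect that the logarithms in Theorems \ref{thm:speed} and \ref{thm:tails} can be removed from the bound on the mean and from the range of $x$.

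At points that are not rigid, we have not identified the law of $V_n$ at scale one. Moving a single vertex to another block can change $S_n$ by an amount of order $n$. So we do not expect a Gaussian limit when the block sizes depend on $h$. Theorem \ref{thm:tails} shows that any such effect disappears from the leading order of the tails beyond a logarithmic scale.

\end{document}
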